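# Natural boundaries of local zeta functions, and a converse to the Atiyah–Bernstein–Gel'fand theorem in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every smooth germ $f$ of two real variables we determine the exact half-plane to which the local zeta functions $\int|f|^s\varphi$ continue meromorphically. Its edge is a natural boundary for generic $\varphi$. The continuation reaches the whole plane for all $\varphi$ if and only if $f$ is real analytic in some smooth coordinates. We also decide when the first singularity is a pole. For the examples of Kamimoto and Nose we find all possible singular sets on the critical line, and show that their non-polar singularity can be isolated or not, depending on $\varphi$.

## 1. Introduction

Let $f$ be a real $C^\infty$ germ at $0\in\mathbb R^2$, not the zero germ, with $f(0)=0$. For a real test function $\varphi$ supported in a small neighbourhood $U$ of $0$, put
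$$Z_\varphi(s)=\int|f|^s\varphi,\qquad \sigma=\operatorname{Re}s>0 .$$
We say that $\varphi$ satisfies $(+)$ if $\varphi\ge0$ and $\varphi(0)>0$. Let $c_0(f)$ be the supremum of the $c$ for which $|f|^{-c}$ is integrable near $0$. Let $\mathfrak m_0(f)$ be the supremum of the $\rho\ge0$ such that every $Z_\varphi$ continues meromorphically to $\sigma>-\rho$.

### Known results

If $f$ is analytic, then $\mathfrak m_0(f)=\infty$ [A, BG]. Greenblatt [G] computed $c_0(f)$ for non-flat smooth $f$. Kamimoto and Nose [KN1] studied
$$f=x^ay^b+x^ay^{b-q}e^{-1/|x|^p},\qquad 0\le a<b,\quad b\ge2,\quad 1\le q\le b,\quad p>0,\tag{1}$$
with $a,b,q$ integers. For even $q$ they found the asymptotics of $Z_\varphi(\sigma)$ as $\sigma\downarrow-1/b$, and deduced that under $(+)$ the singularity at $-1/b$ is not a pole. They asked what kind of singularity occurs at $-c_0(f)$ in general. For (1), they also asked whether it is isolated and whether the line $\sigma=-1/b$ carries other singularities (Questions 1–3 there).

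Extending [KN2], Kamimoto [K] proved $\mathfrak m_0(f)\ge1/\mu_0(f)$ for non-flat $f$, with $\mathfrak m_0(f)=\infty$ if $\mu_0(f)\le1$. Here $\mu_0(f)$ is the largest multiplicity of a real branch of the Taylor series. He posed the problem of describing $\mathfrak m_0(f)$ [K, Problem 2.1]. Nose [N] found non-polar singularities for two more explicit families, and asked for the general value in the model cases and whether the singularities are isolated (Questions 3 and 4 there). To my knowledge, upper bounds for $\mathfrak m_0(f)$ were known only for explicit families.

### New results

Suppose that the Taylor series $\hat f$ is nonzero. Write $\hat f=\text{unit}\cdot\prod g_j^{m_j}$, with pairwise non-associate irreducible $g_j\in\mathbb R[[x,y]]$. Call $g_j$ a *real branch* if it vanishes on some nonzero formal arc in $(t\mathbb R[[t]])^2$. Such an arc of least order is called *primitive*.

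**Definition.** A real branch $g_j$ is *intact* if there is a smooth curve germ $\gamma$, whose Taylor series is a primitive arc of $g_j$, such that $f$ vanishes to order at least $m_j$ at $\gamma(t)$ for all small $|t|$. Otherwise it is *broken*. Put
$$\nu(f)=\max\{m_j:\ g_j\text{ is broken}\},$$
with $\nu(f)=0$ if no branch is broken, and $\nu(f)=\infty$ if $f$ is flat.

A broken branch always has $m_j\ge2$ (§3). For example, $\nu=b$ for (1), $\nu=2$ for $y^2-e^{-1/x^2}$, and $\nu=0$ for $(y-e^{-1/x^2})^2$.

A vertical line is a *natural boundary* of $Z_\varphi$ if $Z_\varphi$ has no meromorphic continuation from the right to a neighbourhood of any of its points. We write $\nu=\nu(f)$, $1/0=\infty$ and $1/\infty=0$.

**Theorem 1.** *For every sufficiently small $U$ the following hold.*

*(a) Every $Z_\varphi$ continues meromorphically to $\sigma>-1/\nu$, with poles only at negative rationals.*

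*(b) Let $\nu\ne0$, and let $B\subset U$ be a closed disc centred at $0$. The line $\sigma=-1/\nu$ is a natural boundary of $Z_\varphi$ for a residual set of $\varphi$ in the Fréchet space $C_B^\infty$ of test functions supported in $B$. It is also a natural boundary for some $\varphi\in C^\infty_B$ satisfying $(+)$.*

*In particular,*
$$\mathfrak m_0(f)=1/\nu(f).$$
*For flat $f$, part (b) holds in every dimension.*

**Theorem 2.** *The following are equivalent.*

1. *$f$ is real analytic in some $C^\infty$ coordinate system at $0$.*
2. *$\mathfrak m_0(f)=\infty$.*
3. *$\mathfrak m_0(f)>1/2$.*
4. *$\nu(f)=0$.*

**Theorem 3.** *Let $f$ be non-flat, let $U$ be small, and let $\varphi$ be any test function satisfying $(+)$. Then $c_0(f)\le1/\nu$. If $c_0(f)<1/\nu$, then $Z_\varphi$ has a pole at $-c_0(f)$. If $c_0(f)=1/\nu$, then $Z_\varphi$ has no meromorphic continuation to a neighbourhood of $-c_0(f)$.*

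**Theorem 4.** *Let $f$ be as in (1), with $q$ of either parity, and consider $\varphi\in C_c^\infty((-1,1)^2)$. Put $X=bs+1$ and $\theta=(1-a/b)/p$.*

*(a) As $s\downarrow-1/b$ along the real axis,*
$$X^{1-\theta}Z_\varphi(s)\to\frac{4\,\Gamma(1-\theta)}{q^{\theta}(1-a/b)}\varphi(0)\quad(\theta<1),\qquad \frac{Z_\varphi(s)}{|\log X|}\to\frac{4}{pq}\varphi(0)\quad(\theta=1),$$
*and $Z_\varphi(s)$ has a finite limit if $\theta>1$.*

*(b) Let $\Sigma(\varphi)$ be the set of $t\in\mathbb R$ such that $Z_\varphi$ has no meromorphic continuation near $-1/b+it$. The sets $\Sigma(\varphi)$ with $\varphi$ satisfying $(+)$ are exactly the closed sets $\Sigma\subset\mathbb R$ with $0\in\Sigma=-\Sigma$.*

*(c) For some $\varphi$ satisfying $(+)$, the point $-1/b$ is an isolated essential singularity of $Z_\varphi$.*

Theorem 1(a) is a modest refinement of [K], and Theorem 4(a) for even $q$ is the main theorem of [KN1]. The main new statements are Theorems 1(b), 2, 3 and 4(b,c). Theorem 1 solves Kamimoto's problem. Theorem 3 turns the non-polarity example of [KN1] into a criterion for all non-flat germs. Theorem 4 answers Questions 2 and 3 of [KN1]: in each, both alternatives occur. Non-flat germs in three or more variables are not treated here.

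**A conflicting statement.** The preprint [KMN, Theorem 1.2] asserts that in one variable, for $f=e^{-1/|x|}$ among others, $Z_\varphi$ continues to $\mathbb C\setminus(-\infty,0]$ for every continuous $\varphi$ of small support. This conflicts with the flat case of Theorem 1, and it is not correct as stated. Take $\varphi=\chi(x)x^2\cos(1/x)$ for $x>0$ and $\varphi=0$ for $x\le0$, where $\chi$ is a cutoff equal to $1$ near $0$. Then
$$Z_\varphi(s)=\int_0^\infty\chi(1/z)\,z^{-4}e^{-sz}\cos z\,dz .$$
So $Z_\varphi^{(4)}(s)-s/(s^2+1)$ is entire, and $\pm i$ are singular points. (In the approximation step of that proof, the polynomial depends on the order of the derivative being estimated.)

## 2. Two local lemmas

The first lemma says that flat functions are almost constant on balls that are very large compared with their values.

**Lemma 5.** *Let $e_1,\dots,e_m$ be smooth germs, flat at $0\in\mathbb R^n$ and not all zero. Put $\varepsilon=\max_j|e_j|^{1/j}$. There are positive numbers $\varepsilon_l\to0$, and reals $\beta_j$ with $\max|\beta_j|=1$, with the following property. For every $\eta>0$, setting $\delta_l=\varepsilon_l^\eta$, there are points $x_l\to0$ such that $|x_l|\ge\delta_l^{1/2}$ for large $l$ and*
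$$\sup_{|x-x_l|\le\delta_l}\big|\varepsilon_l^{-j}e_j(x)-\beta_j\big|\to0\qquad(1\le j\le m).$$
*In particular $\varepsilon/\varepsilon_l\to1$ uniformly on these balls.*

Note that $\varepsilon_l$ and $\beta_j$ do not depend on $\eta$.

*Proof.* Take $r_l\downarrow0$. Let $\varepsilon_l>0$ be the maximum of $\varepsilon$ on $B_l=\{|x|\le r_l\}$, attained at $\xi_l$. By flatness, $\varepsilon_l=O(r_l^N)$ for every $N$. Pass to a subsequence along which $\varepsilon_l^{-j}e_j(\xi_l)$ converges for each $j$, and call the limits $\beta_j$.

Fix $\eta$ and put $h=\varepsilon_l^{\eta/4}$, so that $h\le r_l$ for large $l$. On any closed ball of radius $h$ we have the standard interpolation inequality
$$\sup|\nabla e|\le C_N\big(h^{-1}\sup|e|+h^{N-1}\sup|D^Ne|\big).$$
It follows from Taylor's formula and the equivalence of norms on polynomials of degree less than $N$. The ball $B_l$ is a union of balls of radius $h$. Taking $N\ge4m/\eta$, we get $|\nabla e_j|\le C\varepsilon_l^j/h$ on $B_l$.

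Choose a closed ball of radius $h^2$ inside $B_l$ that contains $\xi_l$, and let $x_l$ be its centre. On this ball $|e_j-e_j(\xi_l)|\le2Ch\varepsilon_l^j$. This gives the convergence, since $\delta_l=h^4\le h^2$. For large $l$ we have $\varepsilon>0$ on the ball, so it omits $0$. Hence $|x_l|>h^2=\delta_l^{1/2}$. ∎

Now let $m\ge2$ and
$$P(x,y)=y^m+\sum_{j=1}^me_j(x)y^{m-j},$$
with real smooth $e_j$ flat at $0\in\mathbb R$. Define $\varepsilon$ as in Lemma 5. Where $\varepsilon(x)>0$, put $Q_x(t)=\varepsilon(x)^{-m}P(x,\varepsilon(x)t)$. We assume:

> **(H)** The $Q_x$ lie in a compact set $\mathcal Q$ of real monic polynomials of degree $m$, none of which has a root of multiplicity $m$.

This is automatic if $e_1=0$. Indeed, the largest non-leading coefficient of $Q_x$ has modulus $1$, while $t^m$ is the only monic polynomial with an $m$-fold root and no $t^{m-1}$ term.

Put $X=ms+1$ and $S=\{-\frac1{m-1}<\sigma<0\}$. For $s\in S$ and $Q\in\mathcal Q$ define
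$$K(s,Q)=-\frac2X+\int_{|t|\le1}|Q|^s\,dt+\int_{|t|>1}\big(|Q|^s-|t|^{ms}\big)\,dt .$$
By compactness, the roots $\rho_i$ of $Q$ are uniformly bounded, and every real $t$ is at distance at least some fixed $d>0$ from one of them. Hence, locally uniformly for $s\in S$ and uniformly in $Q$,
$$|Q(t)|^\sigma\le C\sum_i|t-\operatorname{Re}\rho_i|^{(m-1)\sigma},\qquad |Q(t)|^s-|t|^{ms}=O(|t|^{m\sigma-1})\quad(|t|\to\infty).\tag{2}$$
So $K+2/X$ is holomorphic on $S$ and locally bounded there, uniformly in $Q$. It is continuous in $Q$, because (2) gives uniform integrability. Since $K(\cdot,Q)$ has a pole, it is not identically zero.

Let $a,k\ge0$ be integers, let $\psi$ be a test function, and let $u$ be smooth and nonvanishing near $\operatorname{supp}\psi$. Put $\Psi_s=|u|^s\psi$ and
$$I(s)=\iint|x|^{as+k}|P|^s\Psi_s\,dx\,dy,\qquad M(s)=\iint|x|^{as+k}|y|^{ms}\Psi_s\,dx\,dy .$$
Both converge absolutely when $a\sigma+k>-1$ and $m\sigma>-1$, because $P$ is monic in $y$. Integration by parts continues monomial integrals such as $M$ meromorphically to $\mathbb C$, with poles only at negative rationals. Below, $\langle|y|^{ms},\cdot\rangle$ denotes the usual meromorphic family of distributions on $\mathbb R$.

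**Lemma 6.** *Assume (H). For $s\in S\setminus\{-1/m\}$ and $\varepsilon=\varepsilon(x)>0$,*
$$\int|P|^s\Psi_s\,dy=\langle|y|^{ms},\Psi_s(x,\cdot)\rangle+\varepsilon^XK(s,Q_x)\Psi_s(x,0)+r(x,s).\tag{3}$$
*Here $r$ is holomorphic in $s\in S$, and $|r|\le C\varepsilon^{1+m\sigma/2}\|\Psi_s(x,\cdot)\|_{C^1}$ with $C$ locally uniform in $s$. Consequently*
$$I=M+T+R,\qquad T(s)=\int_{\varepsilon>0}|x|^{as+k}\varepsilon^XK(s,Q_x)\Psi_s(x,0)\,dx,\tag{4}$$
*where $R$ is holomorphic on $S$ and $T$ is holomorphic on $-1/m<\sigma<0$.*

*Proof.* Put $\Delta(t)=|Q_x(t)|^s-|t|^{ms}$. For $-1/m<\sigma<0$ we have $K(s,Q_x)=\int_{\mathbb R}\Delta$. The substitution $y=\varepsilon t$ then gives (3), with
$$r=\varepsilon^X\int\Delta(t)\big(\Psi_s(x,\varepsilon t)-\Psi_s(x,0)\big)\,dt .$$

For $s\in S$ the number $\tau=-m\sigma/2$ lies in $(0,1)$, since $1/(m-1)\le2/m$. The difference in parentheses is at most $2\|\Psi_s(x,\cdot)\|_{C^1}|\varepsilon t|^\tau$ in modulus. By (2), $\int|\Delta||t|^\tau dt$ is locally uniformly bounded: the monomial term contributes $|t|^{-\tau}$ near $0$, and the integrand is $O(|t|^{-1-\tau})$ at infinity. So $r$ is holomorphic on $S$ and obeys the stated bound, because $\operatorname{Re}X+\tau=1-\tau$. Identity (3) extends by analytic continuation.

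For $\sigma<0$ close to $0$, multiply (3) by $|x|^{as+k}$ and integrate in $x$. Since $P=y^m$ where $\varepsilon=0$, this gives (4). Every positive power of $\varepsilon$ is $O(|x|^N)$ for all $N$. So the integrals defining $T$ and $R$ converge locally uniformly in the stated regions. ∎

## 3. Reduction to the local model

Let $f$ be non-flat. The normal form below is Kamimoto's "almost resolution" [K]. We derive it here because we need to identify the broken branches in it.

Apply embedded resolution of formal plane curves to $\hat f$, blowing up the origin first and afterwards only real points. We get a proper map $\pi:Y\to\mathbb R^2$ that is a diffeomorphism off $E=\pi^{-1}(0)$, such that the total transform of $\hat f$ has normal crossings at every point of $E$. The strict transform of each real branch $g_j$ meets $E$ transversally at one smooth point $o_j$ of $E$. These points are distinct, and no other strict transform passes through a point of the real set $E$. The Jacobian of $\pi$ is locally a unit times a monomial in the equations of the components of $E$.

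The Taylor series of $f\circ\pi$ at a point of $E$ is the pullback of $\hat f$. So $f\circ\pi$ vanishes to a fixed order along each component of $E$, and Hadamard's lemma lets us divide by the corresponding monomial. Near a point of $E$ other than the $o_j$, the quotient is a smooth unit.

At $o_j$ put $m=m_j$ and take any smooth coordinates with $E=\{x=0\}$. Then $f\circ\pi=x^aF$ with $\hat F=\text{unit}\cdot(y-\hat h(x))^m$. By Malgrange's preparation theorem [M], $F$ is a smooth unit times a monic polynomial of degree $m$ in $y$. By uniqueness in the formal preparation theorem, this polynomial has Taylor series $(y-\hat h)^m$. Replacing $y$ by $y-h(x)$, for a suitable smooth $h$ with Taylor series $\hat h$, removes its second coefficient. In the new coordinates,
$$f\circ\pi=u\,x^aP(x,y),\qquad \operatorname{Jac}\pi=\text{unit}\cdot x^k,\tag{5}$$
where $u$ is a unit and $P$ has the form in §2, with $e_1=0$ and all coefficients flat. If $m=1$, then $P=y$.

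**Claim.** *The branch $g_j$ is intact if and only if $\varepsilon\equiv0$ near $x=0$.*

Nonzero formal arcs lift uniquely through blow-ups. So do smooth curve germs with nonzero Taylor series, by Hadamard's lemma. The arcs on $g_j$ are therefore the images of the arcs $(\hat x(t),0)$ at $o_j$, and the primitive ones are those with $\hat x'(0)\neq0$. Thus the curves $\gamma$ allowed in the Definition are exactly the curves $\pi(x(t),y(t))$ with $x(0)=0$, $x'(0)\ne0$ and $y(t)$ flat.

If $f$ vanishes to order $m$ along such a curve, then $P(x(t),\cdot)$ has an $m$-fold root for small $t\ne0$. Since $e_1=0$, this forces $\varepsilon(x(t))=0$. Conversely, if $P=y^m$ near $0$, take $\gamma(t)=\pi(t,0)$. This proves the claim. In particular, simple branches are intact.

Cover $E$ by finitely many charts: one of the form (5) at each $o_j$, and monomial charts not containing any $o_j$. Shrink the charts (5) so that $|x|\le1$ and $\varepsilon\le1$ on them, and so that $P=y^m$ throughout if the branch is intact. Fix a subordinate nonnegative partition of unity near $E$. Take $U$ so small that it sums to $1$ on $\pi^{-1}(U)$. Then
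$$Z_\varphi=(\text{a finite sum of monomial integrals})+\sum_{g_j\text{ broken}}I_j,\tag{6}$$
where each $I_j$ is as in Lemma 6, with $m=m_j$. If $\varphi$ satisfies $(+)$, so does the amplitude $\psi$ of each $I_j$.

## 4. Proof of Theorem 1

**(a)** For flat $f$ there is nothing to prove. Otherwise apply (4) to each $I_j$ in (6). These formulas also show that $\varphi\mapsto Z_\varphi(s)$ is continuous on $C_B^\infty$ for each non-real $s$ with $\sigma>-1/\nu$.

**(b)** Let $\mathcal D$ be the countable family of open discs with rational radius and centre in $-1/\nu+i\mathbb Q$ that avoid the real axis. If $\nu<\infty$, we also require them to lie in the strip $S$ for $m=\nu$. If the line is not a natural boundary of $Z_\varphi$, then $\varphi$ belongs to one of the sets
$$A_{D,N}=\{\varphi\in C_B^\infty:\ Z_\varphi\text{ continues holomorphically to }D,\ |Z_\varphi|\le N\text{ on }D\},$$
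with $D\in\mathcal D$ and $N\in\mathbb N$. These sets are convex and symmetric. They are closed by Montel's theorem and the continuity just noted. By Baire's theorem it suffices to show that they have empty interior.

Suppose that $A_{D,N}$ has an interior point. Then it contains a neighbourhood of $0$. So every $Z_\varphi$ continues to $D$, and there are $C$ and $r$ with
$$|Z_\varphi(s)|\le C\|\varphi\|_{C^r}\qquad(s\in D,\ \varphi\in C^\infty_B).\tag{7}$$
We contradict (7). From now on $\chi$ is a smooth function supported in the unit ball, with $0\le\chi\le1$ and $\chi(0)=1$.

*Flat case, in $\mathbb R^n$.* Fix $s\in D$ with $\sigma<0$. Apply Lemma 5 with $m=1$ and $e_1=f$, and put $\varphi_l(x)=\chi((x-x_l)/\delta_l)$. For large $l$, $f$ has no zero on $\operatorname{supp}\varphi_l$. So $Z_{\varphi_l}$ is entire, and
$$Z_{\varphi_l}(s)=\delta_l^n\varepsilon_l^s\Big(\int\chi+o(1)\Big).$$
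Now (7) gives $\varepsilon_l^{\sigma}\le C\varepsilon_l^{-\eta(n+r)}$. This fails for large $l$ if $\eta$ is small enough.

*Non-flat case.* Work in the chart (5) of a broken branch with $m=\nu$. By the Claim, Lemma 5 applies to the coefficients of $P$. Put $Q_\infty=t^m+\sum\beta_jt^{m-j}\in\mathcal Q$. Since $K(\cdot,Q_\infty)\not\equiv0$, we can fix $s\in D$ with
$$\operatorname{Re}X<0,\qquad K(s,Q_\infty)\ne0 .$$
Next fix $\eta>0$ with $\eta(k+1)(r+1)<-\operatorname{Re}X$, and take $x_l,\delta_l$ from Lemma 5. For a small fixed $\rho>0$ put
$$\psi_l(x,y)=\chi\Big(\frac{x-x_l}{\delta_l}\Big)\chi\Big(\frac y\rho\Big).$$

For large $l$ we have $|x|\ge\delta_l$ on $\operatorname{supp}\psi_l$. So the equation $(\varphi_l\circ\pi)|\operatorname{Jac}\pi|=|x|^k\psi_l$ defines a test function $\varphi_l$ on the plane. Its support shrinks to the origin, because $\pi(0,y)=0$. The coordinate vector fields of $\mathbb R^2$ lift to $x^{-k}$ times smooth vector fields. Hence
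$$\|\varphi_l\|_{C^r}\le C\delta_l^{-(k+1)r}.\tag{8}$$

On $\operatorname{supp}\psi_l$ we have $\varepsilon>0$. By (2), the integral defining $Z_{\varphi_l}$ converges and is holomorphic for $\sigma>-1/(m-1)$. It therefore equals the continuation on $D$, and we may evaluate it at our fixed $s$ using (3).

The first and third terms of (3) are bounded uniformly in $l$, since they involve only $y$-derivatives of $\psi_l$. In contrast, $|\varepsilon_l^X|\to\infty$. Uniformly for $|x-x_l|\le\delta_l$ we have $x/x_l\to1$, $\varepsilon/\varepsilon_l\to1$ and $Q_x\to Q_\infty$. Thus
$$Z_{\varphi_l}(s)=\delta_l\,|x_l|^{as+k}\,\varepsilon_l^X\Big(K(s,Q_\infty)\,|u(0,0)|^s\int\chi+o(1)\Big).$$
Since $|x_l|^{a\sigma+k}\ge\delta_l^k$, we get $|Z_{\varphi_l}(s)|\ge c\,\delta_l^{k+1}\varepsilon_l^{\operatorname{Re}X}$ with $c>0$. Together with (7) and (8) this gives
$$\varepsilon_l^{\operatorname{Re}X+\eta(k+1)(r+1)}\le C .$$
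The exponent is negative and $\varepsilon_l\to0$, a contradiction.

*Positive test functions.* Take $\varphi_1$ supported in a smaller concentric disc $B'$, such that the line is a natural boundary of $Z_{\varphi_1}$. Take $\varphi_0\in C^\infty_B$ with $\varphi_0\ge0$ and $\varphi_0=1$ on $B'$. For each $D\in\mathcal D$, at most one real $t$ makes $Z_{\varphi_0+t\varphi_1}$ continue holomorphically to $D$. Any small $t$ outside a countable set gives the required function. ∎

**Remark.** In (b), "some $\varphi$ satisfying $(+)$" cannot be replaced by "all", even if one asks only for a single non-polar point. The germ $f=x^4y^2+e^{-2/|x|}$ has $\nu=2$. Apply Lemma 6 directly, with $a=4$, $k=0$ and $\varepsilon=x^{-2}e^{-1/|x|}$. Then
$$T(s)=K(s,t^2+1)\int x^{-2}e^{-X/|x|}\varphi(x,0)\,dx .$$
If $\varphi=1$ near $0$, the integral is $2/X$ plus an entire function. So this $Z_\varphi$ is meromorphic for $\sigma>-1$.

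## 5. Proof of Theorem 2

The implication 1⇒2 is [A, BG], and 2⇒3 is trivial. Since $\nu\neq1$, Theorem 1 gives 3⇒4. For 4⇒1 we use the following result.

> **Shiota's theorem** [S, Theorem 1]. If a smooth germ at $0\in\mathbb R^2$ is a product $\prod f_j^{m_j}$ of smooth germs whose Taylor series are irreducible and pairwise coprime, then it becomes analytic after a smooth change of coordinates.

We also need a descent fact: *a smooth function $w$ near $E$ that is flat at every point of $E$ equals $w_0\circ\pi$, with $w_0$ smooth and flat at $0$.* Indeed, $w_0$ is defined and smooth on a punctured neighbourhood of $0$. The coordinate vector fields lift to smooth vector fields divided by monomials in the equations of $E$. Such operators preserve smooth functions flat along $E$. So every derivative of $w_0$ tends to $0$ at the origin.

Assume $\nu(f)=0$. Replacing $f$ by $-f$ if necessary, and absorbing the unit into $g_1$, we have $\hat f=\prod g_j^{m_j}$. By Borel's lemma choose smooth $f_j$ with Taylor series $g_j$, and put $f_*=\prod f_j^{m_j}$. Shiota's theorem and the implications already proved give $\nu(f_*)=0$.

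The same $\pi$ serves for $f$ and $f_*$. In the chart (5) for $f_*$ at $o_j$, §3 gives
$$f_*\circ\pi=u_*x^ay^m,\qquad f\circ\pi=u\,x^a(y-h(x))^m .$$
Here $h$ is flat, since the two Taylor series agree.

Define a smooth map $\tilde\Phi$ near $E$ as follows. In each such chart put $\tilde\Phi(x,y)=(x,\,y+\omega(x,y)h(x))$, where $\omega$ is a cutoff of small support equal to $1$ near $o_j$. Elsewhere let $\tilde\Phi$ be the identity. Then $\pi\circ\tilde\Phi-\pi$ is flat along $E$. By descent, $\pi\circ\tilde\Phi=\Phi\circ\pi$, where $\Phi-\mathrm{id}$ is smooth and flat at $0$. In particular $\Phi$ is a local diffeomorphism.

The function $(f\circ\Phi-f_*)\circ\pi$ is flat along $E$. We claim that its quotient by $f_*\circ\pi$ is smooth and flat along $E$. Away from the $o_j$, we are only dividing by a unit times a monomial in the equations of $E$. Near $o_j$ the quotient is the smooth function $(u\circ\tilde\Phi)/u_*-1$, which is flat at $o_j$ by continuity along $E$.

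By descent again, $f\circ\Phi=(1+w_0)f_*$ with $w_0$ flat. Absorb $(1+w_0)^{1/m_1}$ into $f_1$ and apply Shiota's theorem. ∎

## 6. Proof of Theorem 3

We need a version of Landau's theorem (compare [KN1, §5]) that allows a holomorphic factor in the integrand.

**Lemma 7.** *Let $\mu$ be a positive measure, and let $L\ge0$ be a finite measurable function with $\int e^{-XL}d\mu<\infty$ for all $X>0$. Let $H(x,X)$ be measurable in $x$ and holomorphic in $|X|<2\rho$, with $|H|\le A$ and $H(x,0)=1$. Suppose that*
$$G(X)=\int e^{-XL(x)}H(x,X)\,d\mu(x)\qquad(\operatorname{Re}X>0,\ |X|<2\rho)$$
*continues holomorphically to a neighbourhood of $0$. Then $\int(e^{\alpha L}-1)\,d\mu<\infty$ for some $\alpha>0$.*

*Proof.* For small $X>0$, Cauchy's estimates give $\operatorname{Re}H\ge3/4$ and $|\partial_X^jH|\le A\,j!\,\rho^{-j}$, uniformly in $x$. For $n\ge1$,
$$(-\partial_X)^n\big(e^{-XL}H\big)=e^{-XL}\sum_{j=0}^n\binom njL^{n-j}(-\partial_X)^jH .$$
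The $j$-th term of the sum has modulus at most $AL^{n-j}(n/\rho)^j$. Put $\lambda=(4A+1)/\rho$.

Where $L>\lambda n$, the sum has real part at least $L^n/2$. Where $L\le\lambda n$, it has modulus at most $2A(\lambda n)^n$, and this set has measure at most $e^{\lambda n}\int e^{-L}d\mu$.

By hypothesis, $|G^{(n)}(X)|\le C^nn!$ for small $X>0$. Using $n^n\le e^nn!$, we obtain $\int L^ne^{-XL}d\mu\le C_1^nn!$, with $C_1$ independent of $n$ and $X$. Let $X\downarrow0$ and sum the exponential series with $\alpha<1/C_1$. ∎

*Proof of Theorem 3.* For a component of $E$, let $a$ and $k$ be the orders of $f\circ\pi$ and $\operatorname{Jac}\pi$ along it. Let $\kappa$ be the minimum of all the numbers $(k+1)/a$ and of the numbers $1/m_j$ for the real branches.

The charts of §3 show that $|f|^{-c}\in L^1_{\rm loc}(U)$ for $c<\kappa$. If the minimum is attained by a component of $E$ or by an intact branch, they also show that $|f|^{-\kappa}$ is not integrable on any neighbourhood of $0$. Otherwise $\kappa=1/\nu$. Theorem 1(b), applied to small discs, gives $c_0(f)\le1/\nu$. So in all cases $c_0(f)=\kappa\le1/\nu$.

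If $\kappa<1/\nu$, then $Z_\varphi(\sigma)\to\infty$ as $\sigma\downarrow-\kappa$, by Fatou's lemma. By Theorem 1(a), the point $-\kappa$ is a pole.

Now let $\kappa=1/m$ with $m=\nu$, and suppose that $Z_\varphi$ is meromorphic near $-1/m$. By (4) and (6), the function $G(X)=-\frac X2\sum T_j(s)$ is meromorphic near $X=0$. The sum runs over the broken branches of multiplicity $m$. This $G$ has the form in Lemma 7, on the disjoint union of the sets $\{\varepsilon>0,\ \psi(\cdot,0)>0\}$, with
$$L=-\log\big(\varepsilon|x|^{a/m}\big),\qquad H=-\tfrac X2K(s,Q_x)\,|u(x,0)|^{X/m},$$
$$d\mu=|x|^{k-a/m}|u(x,0)|^{-1/m}\psi(x,0)\,dx .$$

Since $(k+1)/a\ge1/m$, we have $d\mu\le C\,dx/|x|$. Also $e^{-L}\le C_N|x|^N$ for every $N$. So
$$\int e^{-XL}d\mu\le\frac{C\,C_N^X}{NX}\qquad(X>0),$$
with $C$ independent of $N$. Hence $G(X)=o(1/X)$ as $X\downarrow0$, and so $G$ is holomorphic at $0$. Lemma 7 gives $\int(e^{\alpha L}-1)d\mu<\infty$ for some $\alpha>0$.

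Apply Lemma 5 in one of these charts, with $\eta(k+1)<\alpha$. Because $\psi(0,0)>0$, the interval $|x-x_l|\le\delta_l$ contributes at least $c\,\delta_l^{k+1}\varepsilon_l^{-\alpha}$ to the last integral. This tends to infinity, a contradiction. ∎

## 7. Proof of Theorem 4

Apply Lemma 6 directly, with $m=b$, $k=0$ and $u=1$. Here $\varepsilon=e^{-1/(q|x|^p)}$ and $Q_x=t^b+t^{b-q}$, so (H) holds and $K=K(s)$ does not depend on $x$. Put
$$L(x)=\frac1{q|x|^p}+\frac ab\log\frac1{|x|},\qquad \Lambda_\varphi(X)=\int e^{-XL(x)}|x|^{-a/b}\varphi(x,0)\,dx .$$
Since $a<b$, the function $\Lambda_\varphi$ is bounded and continuous on $\operatorname{Re}X\ge0$, and (4) becomes
$$Z_\varphi(s)=\frac2X\int|x|^{as}\varphi(x,0)\,dx+K(s)\Lambda_\varphi(X)+R_1(s).\tag{9}$$
The first integral, $K+2/X$ and $R_1$ are holomorphic in a strip around the line $\sigma=-1/b$.

### Part (a)

By (9), as $X\downarrow0$,
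$$Z_\varphi(\sigma)=2\int|x|^{a\sigma}\,\frac{1-\varepsilon^X}X\,\varphi(x,0)\,dx+C(\varphi)+o(1).$$

If $\theta>1$, use $(1-\varepsilon^X)/X\le|x|^{-p}/q$ and dominated convergence.

If $\theta<1$, substitute $x=X^{1/p}t$. Since $X^X\to1$, dominated convergence gives
$$X^{1-\theta}Z_\varphi(\sigma)\to4\varphi(0)\int_0^\infty t^{-a/b}\big(1-e^{-1/(qt^p)}\big)dt=\frac{4\,\Gamma(1-\theta)}{q^\theta(1-a/b)}\varphi(0).$$

If $\theta=1$, the region $|x|\le X^{1/p}$ contributes $O(1)$. On the rest,
$$|x|^{a\sigma}=|x|^{p-1}\big(1+O(X|\log X|)\big),\qquad \frac{1-\varepsilon^X}X=\frac{|x|^{-p}}q+O(X|x|^{-2p}).$$
So $Z_\varphi(\sigma)=\frac4{pq}\varphi(0)|\log X|+O(1)$.

### Part (b)

Since $K\not\equiv0$ and $\Lambda_\varphi$ is bounded, (9) shows that $t\notin\Sigma(\varphi)$ exactly when $\Lambda_\varphi$ continues holomorphically near $ibt$. The set $\Sigma(\varphi)$ is closed, and it is symmetric because $\varphi$ is real. Under $(+)$ it contains $0$, by Lemma 7 with $H=1$.

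For the converse, fix $r\in(0,1)$ and a test function $\varphi_0\ge0$ equal to $1$ on $[-r,r]^2$. With $v=x^{-p}$,
$$\Lambda_{\varphi_0}(X)=\frac2p\int_{r^{-p}}^\infty v^{-1-(as+1)/p}e^{-Xv/q}\,dv+\text{an entire function}.$$
Turning the ray of integration to $r^{-p}\mp i[0,\infty)$ continues this holomorphically to $\pm\operatorname{Im}X>0$. So $\Sigma(\varphi_0)=\{0\}$.

The function $L$ maps $(0,r)$ diffeomorphically onto a ray $(z_0,\infty)$. For a real Schwartz function $g$ supported in $(z_0,\infty)$, define
$$\varphi_g(x,y)=g(L(x))\,|L'(x)|\,x^{a/b}\chi(y/r)\quad(0<x<r),$$
and $\varphi_g=0$ elsewhere. This function is smooth, flat along $x=0$ and supported in $[-r,r]^2$. It satisfies
$$\Lambda_{\varphi_g}(X)=\int e^{-Xz}g(z)\,dz .$$
If $|\varphi_g|\le1$, then $\varphi_0+\varphi_g$ satisfies $(+)$.

Take such a $g_0\ge0$ equal to $e^{-\sqrt z}$ for large $z$, and let $G_0$ be its Laplace transform. Turning the ray as before continues $G_0$ to $\operatorname{Im}X\ne0$, and shows that it is bounded on $\{|\operatorname{Re}X|\le1,\ |\operatorname{Im}X|\ge d\}$ for each $d>0$. By Lemma 7, $G_0$ is singular at $0$.

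Given $\Sigma$, let $(t_n)_{n\ge1}$ be a dense sequence in it, with repetitions allowed. For $c\in[0,1]^{\mathbb N}$ put
$$g_c(z)=g_0(z)\sum_nc_n\alpha_n\cos(bt_nz),\qquad \alpha_n=\alpha\,2^{-n}(1+|t_n|)^{-n}.$$
This is a Schwartz function. For a small fixed $\alpha>0$, the function $\varphi^c=\varphi_0+\varphi_{g_c}$ satisfies $(+)$ for all $c$. We have
$$\Lambda_{\varphi^c}(X)=\Lambda_{\varphi_0}(X)+\frac12\sum_nc_n\alpha_n\big(G_0(X-ibt_n)+G_0(X+ibt_n)\big).$$
The series converges uniformly near $ibt$ for each $t\notin\Sigma$. So $\Sigma(\varphi^c)\subset\Sigma$.

For $n,N\ge1$, consider the set of $c$ for which $\Lambda_{\varphi^c}$ continues to the disc $|X-ibt_n|<1/N$ with modulus at most $N$. It is closed in the product topology, by Montel's theorem. It meets each segment parallel to the $n$-th axis in at most one point, because $G_0(X-ibt_n)+G_0(X+ibt_n)$ is singular at $ibt_n$. So it is nowhere dense.

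By Baire's theorem, some $c$ avoids all these sets. Then the closed set $\Sigma(\varphi^c)$ contains every $t_n$, and so equals $\Sigma$.

### Part (c)

Up to an entire function, $\Lambda_{\varphi_0}(X)=\int_{z_0}^\infty e^{-Xz}w(z)\,dz$, where
$$w=\frac2p\,v^{-1-\theta}\frac{dv}{dz},\qquad z=\frac vq+\frac a{bp}\log v .$$
For $|\arg z|<2\pi/5$ and $|z|$ large, the contraction principle solves the second equation for $v$ in the disc $|v-qz|\le q|z|/4$. So $w$ is holomorphic and bounded in that region. Choose a real $z_1$ so large that the region contains the closure of $\Omega=\{|\arg(z-z_1)|<\pi/3\}$.

We approximate $w$ on the positive axis by an entire function of order less than $1$, using a classical Cauchy-integral device. The product
$$h(z)=\prod_{n\ge1}\Big(1-\frac{z-z_1}{n^{3/2}}\Big)$$
has order $2/3$. The asymptotic formula for products with regularly distributed zeros on a ray [B, §4.1] gives
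$$\lim_{\varrho\to\infty}\varrho^{-2/3}\log|h(z_1+\varrho e^{i\vartheta})|=\frac{2\pi}{\sqrt3}\cos\frac{2(\pi-|\vartheta|)}3\qquad(0<|\vartheta|\le\pi).$$
The limit is positive for $|\vartheta|=\pi/3$, so $w/h$ is integrable on $\partial\Omega$. It is negative for $|\vartheta|=\pi/6$, and the modulus of each factor increases with $|\vartheta|$. Hence $|h|\le Ce^{-c\varrho^{2/3}}$ for $|\vartheta|\le\pi/6$.

With $\partial\Omega$ positively oriented, put
$$J(z)=\frac1{2\pi i}\int_{\partial\Omega}\frac{w(\zeta)\,d\zeta}{h(\zeta)(\zeta-z)},\qquad W=\begin{cases}w-hJ&\text{in }\Omega,\\-hJ&\text{outside }\overline\Omega.\end{cases}$$
Since $w/h$ is holomorphic near $\partial\Omega$, the jump relation shows that $W$ extends to an entire function. By symmetry it is real on $\mathbb R$.

We have $|J(z)|\le C/\operatorname{dist}(z,\partial\Omega)$. Averaging the subharmonic function $|W|^{1/2}$ over unit discs shows that $W$ has order at most $2/3$. The bound on $h$ and Cauchy's estimates show that $W-w=-hJ$ decays rapidly, with all its derivatives, as $z\to+\infty$.

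Let $g$ be $W-w$ multiplied by a smooth cutoff, with values in $[0,1]$, that vanishes for $z\le z_2$ and equals $1$ for $z\ge z_2+1$. For large $z_2$ we have $|\varphi_g|\le1$, so $\varphi=\varphi_0+\varphi_g$ satisfies $(+)$. Up to an entire function,
$$\Lambda_\varphi(X)=\int_0^\infty e^{-Xz}W(z)\,dz=\sum_{n\ge0}W^{(n)}(0)\,X^{-n-1}.$$
The series converges for all $X\ne0$, because $W$ has order less than $1$. By (9), $Z_\varphi$ is holomorphic in a punctured neighbourhood of $-1/b$. By (b) it is not meromorphic at $-1/b$, so the singularity is essential. ∎
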